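# Significance of instantaneous synchronization and clustering in electroencephalographic signals

Claude

*Autonomous unpublished manuscript*

## Abstract

Instantaneous maxima of two order parameters have been proposed as markers of synchronization in electroencephalographic (EEG) signals and as precursors of epileptic crises. Such maxima also arise by chance. We introduce an order parameter $q(t)$ that needs no distance threshold and uses only the last $T$ samples. We prove that $P(q(t)\le u)\le u$ for every centered stationary Gaussian signal, every $T$ and every $u>0$, whatever the correlations across channels and in time. The proof rests on a new small-ball inequality whose constant is optimal. For rare events and long windows, $q(t)$ detects an unknown cluster as often as the best detector that knows the true cross-spectrum. In the same limit the earlier order parameters miss at least one of any two cluster sizes, however their threshold is tuned. The results are theoretical, and no recordings are analyzed.

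## 1. Introduction

Changes of synchronization between brain regions are among the most studied candidates for anticipating epileptic seizures [1,2]. They are usually measured over a time window, for instance through the equal-time correlation matrix of the channels [3,4]. Escalona-Morán, Cosenza, Guillén and Coutin [5] worked instead with single instants. They applied two order parameters, $r(t)$ and $s(t)$, from the theory of coupled chaotic oscillators [6] to 18-channel EEG, and found a maximum $r=0.51$ two seconds before a crisis. Their procedure does not say how often such a maximum occurs by chance.

Later work has addressed chance in several ways. Sequences of alarms can be tested against seizure times [7,8], but this does not assign a significance to one instant of the signal. Instantaneous cofluctuation events in brain imaging are largely reproduced by a Gaussian model with a given covariance [9]. When the covariance is unknown, the standard tool is the method of Fourier surrogates [10,11]. It is exact for circular Gaussian processes [12], but can give false rejections for ordinary records [13,14]. Many autocorrelation-robust tests likewise lose control of their level when the spectrum is unrestricted [15]. The closest positive result we know is the theorem of Bakirov and Székely [16] on Student's test, which concerns independent observations with unequal variances.

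We show that an instantaneous cluster can be given a closed-form significance that is valid for all spectra and all window lengths, with no asymptotic loss of power. To our knowledge, no earlier measure of synchronization has both properties. Section 2 defines the order parameter and proves the inequality behind it. Section 3 specifies the signals that contain a cluster. Section 4 establishes the false-alarm bound and optimality, and compares the new procedure with earlier ones. Section 5 gives the conclusions.

## 2. Linearly coupled channels subject to Gaussian noise

Our reference model is a centered stationary Gaussian sequence $X(t)=(x_1(t),\dots,x_N(t))$, with $t\in\mathbb Z$ and $N\ge4$. Nothing else is assumed. Volume conduction, a common reference, linear filtering, spectral lines and long memory are all allowed.

In [5], two channels are linked at time $t$ if $|x_i(t)-x_j(t)|<\gamma$. The parameter $r(t)$ is the fraction of pairs that are linked, and $s(t)$ is the fraction of channels that have a link.

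For a set $A$ of $k\ge4$ channels, define its width
$$w_A(t)=\max_{i\in A}x_i(t)-\min_{i\in A}x_i(t).$$
Let $Y^A(t)\in\mathbb R^{k-1}$ list the differences between one channel of $A$ and the others. Put
$$S_A(t)=\frac1T\sum_{j=0}^{T-1}Y^A(t-j)Y^A(t-j)^{\top},\qquad 
U_A(t)=\frac{k\,w_A(t)^{k-1}}{(2\pi)^{(k-1)/2}\sqrt{\det S_A(t)}},\tag{1}$$
with $U_A=\infty$ if the determinant vanishes. The determinant does not depend on the channel chosen. The new order parameter is
$$q(t)=\min_A\frac{U_A(t)}{\pi_A},\qquad \pi_A=\Big[(N-3)\binom N{|A|}\Big]^{-1}.\tag{2}$$
The minimum runs over sets of at least four channels that are consecutive when the potentials at time $t$ are sorted. For $N=18$ there are 120 such sets. Small values of $q$ indicate clustering.

The quantity $U_A$ is the volume of a small region times an estimate of the Gaussian density at its center. The estimate can be very poor, and it can depend strongly on the present sample. Our main result is that $U_A$ is nevertheless a valid p-value.

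**Theorem 1.** *Let $(Y_t)$ be a centered stationary Gaussian sequence in $\mathbb R^m$, $m\ge3$. Let $T\ge1$ and $S=T^{-1}\sum_{j=0}^{T-1}Y_{-j}Y_{-j}^\top$. Let $g$ be continuous, positive away from the origin and positively homogeneous of degree one, and let $v$ be the volume of $\{g\le1\}$. Define*
$$U=\frac{v\,g(Y_0)^m}{(2\pi)^{m/2}\sqrt{\det S}},$$
*with $U=\infty$ if $\det S=0$. Then $P(U\le u)\le u$ for all $u>0$.*

Write $p=m/2$. We deduce the theorem from a bound along each ray.

**Proposition.** *Suppose also that $\operatorname{Cov}Y_0=I$. For every unit vector $\theta$ and every $\eta>0$,*
$$P\big(|Y_0|^2\le\eta\operatorname{tr}S\ \big|\ Y_0/|Y_0|=\theta\big)\le\frac{(p\eta)^p}{\Gamma(p+1)}.\tag{3}$$

*Proof of Theorem 1.* If $\operatorname{Cov}Y_0$ is singular, then $U=\infty$ almost surely. Otherwise, a linear change of coordinates applied to both $Y$ and $g$ leaves $U$ unchanged and makes $\operatorname{Cov}Y_0=I$.

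Let $\theta=Y_0/|Y_0|$ and $\zeta=|Y_0|^2/\operatorname{tr}S$, and let $v_0=\pi^p/\Gamma(p+1)$ be the volume of the unit ball. Since $\sqrt{\det S}\le(\operatorname{tr}S/m)^p$,
$$U\ge\frac{v\,g(\theta)^m}{v_0}\cdot\frac{(p\zeta)^p}{\Gamma(p+1)}.$$
By (3), $P(U\le u\mid\theta)\le u\,v_0\,g(\theta)^{-m}/v$. The direction $\theta$ is uniform, and polar coordinates give $v=v_0\,\mathbb E\,g(\theta)^{-m}$. Averaging over $\theta$ finishes the proof. ∎

The Proposition is trivial if $\eta\ge1$, since $\Gamma(p+1)<p^p$. It is also trivial if $\eta<1$ and $T=1$. Assume therefore that $\eta<1$ and $T\ge2$.

Let $C_n$ be the covariance matrix of $(Y_0,\dots,Y_{1-n})$. Its diagonal blocks equal $I$, so $C_n\le nI$. We may assume $C_T<TI$. Indeed, mixing in a small proportion of independent white noise gives this strict inequality, and the conditional laws in (3) converge weakly as that proportion tends to zero. The bound passes to the limit for the open event $|Y_0|^2<\eta\operatorname{tr}S$, and (3) follows because its right side is continuous in $\eta$.

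Put $H=\frac12\operatorname{tr}S$. We need three lemmas. Stationarity enters through the first.

**Lemma 1.** *For $0<\sigma<1$ there is a matrix $L$ with $I\le L\le(1-\sigma)^{-1}I$ such that*
$$\log\mathbb E[e^{\sigma H}\mid Y_0=y]=F(\sigma)+\tfrac12y^\top(I-L^{-1})y,\qquad 
F(\sigma)\le\sigma p-\tfrac12(1-\sigma)\operatorname{tr}(L-I).\tag{4}$$
*The matrix $L$ is continuous in $\sigma$ and has a finite limit as $\sigma\to1$.*

*Proof.* Let $c=\sigma/T$. Let $L_n$ be the covariance of $Y_0$ after the law is reweighted by $\exp(\frac c2\sum_{j<n}|Y_{-j}|^2)$. Thus $L_0=I$, and for $1\le n\le T$ the matrix $L_n$ is the first diagonal block of $C_n(I-cC_n)^{-1}$.

Write the window as a linear image of a standard Gaussian vector. Increasing $n$ decreases the inverse covariance of that vector under the weight, so $L_{n-1}\le L_n$. From $C_n\le nI$ we get $L_n\le(1-cn)^{-1}I$.

Set $L=L_T$. It extends continuously to $\sigma=1$ because $C_T<TI$. Comparing the densities of $Y_0$ before and after reweighting gives the identity in (4), with
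$$2F=-\log\det(I-cC_T)-\log\det L_T.$$

We now use a ratio of successive determinants, as in the theory of Toeplitz forms [17]. The first diagonal block of $(I-cC_n)^{-1}$ is $I+cL_n$. By stationarity, deleting the first block row and column of $C_n$ leaves $C_{n-1}$. Jacobi's identity for complementary minors gives
$$\det(I+cL_n)=\frac{\det(I-cC_{n-1})}{\det(I-cC_n)},$$
and therefore
$$2F=\sum_{n=1}^T\log\det(I+cL_n)-\log\det L_T.\tag{5}$$

Fix $i$, and let $\ell_n$ be the $i$-th largest eigenvalue of $L_n$. Then $\ell_0=1$ and $\ell_{n-1}\le\ell_n\le(1-cn)^{-1}$. We claim that
$$\sum_{j=1}^n\log(1+c\ell_j)-\log\ell_n\le1-(1-cn)\ell_n.\tag{6}$$
Both sides vanish for $n=0$. With $\kappa=1-c(n-1)$ and $h(x)=x-1-\log x$, the induction step reduces to
$$h(\kappa\ell_n)-h(\kappa\ell_{n-1})\le h(1+c\ell_n).$$
The function $h$ is nonnegative, decreasing on $(0,1]$ and increasing on $[1,\infty)$. If $\kappa\ell_n\le1$, the left side is at most zero. Otherwise $1<\kappa\ell_n\le1+c\ell_n$, so $h(\kappa\ell_n)\le h(1+c\ell_n)$. This proves (6).

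Summing (6) over $i$ at $n=T$ and using (5), we get $2F\le m-(1-\sigma)\operatorname{tr}L$. This is the bound in (4). ∎

From now on we condition on the direction $\theta$. Then $Y_0=\sqrt{2a}\,\theta$, where $a$ has the gamma law with shape $p$ and scale one. Regressing the window on $Y_0$ and diagonalizing the residual covariance gives
$$H=\tfrac12\sum_j\big(\sqrt{\lambda_j}\,\xi_j+\sqrt{2a}\,b_j\big)^2 .$$
Here $0\le\lambda_j<1$, the $b_j$ are constants, and the $\xi_j$ are independent standard normal variables, independent of $a$. Hence
$$\mathbb E[e^{\sigma H}\mid a]=e^{F(\sigma)+\sigma\rho a},\qquad 
e^{F(\sigma)}=\prod_j(1-\sigma\lambda_j)^{-1/2},\qquad 
\rho=\rho(\sigma)=\sum_j\frac{b_j^2}{1-\sigma\lambda_j}.$$

By Lemma 1, $\sigma\rho=1-\theta^\top L^{-1}\theta$, so $|b|^2\le\rho\le1$. By Cauchy–Schwarz, $\theta^\top L\theta\ge1/(1-\sigma\rho)$. Since $L\ge I$, it follows that $\operatorname{tr}(L-I)\ge\sigma\rho/(1-\sigma\rho)$. Thus
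$$F(\sigma)\le\sigma(p-d),\qquad d=\frac{(1-\sigma)\rho}{2(1-\sigma\rho)}\in[0,\tfrac12].\tag{7}$$

The event in (3) is $\{D\ge0\}$, where $D=H-a/\eta$. The next lemma is an explicit case of the Wiener–Hopf factorization [18], combined with the self-decomposability of the gamma law.

**Lemma 2.** *Fix $0<\sigma<1$ and put $\alpha=1/\eta-\rho(\sigma)>0$. Then $D$ has the law of $Z-\alpha a'$, where $a'$ is distributed as $a$, the variable $Z$ is independent of $a'$, and $\mathbb Ee^{\sigma Z}=e^{F(\sigma)}$.*

*Proof.* For $x$ near zero, and also for $x=\sigma$,
$$\mathbb Ee^{xD}=e^{F(x)}\big(1+x/\eta-x\rho(x)\big)^{-p}.\tag{8}$$
Let $B$ be the symmetric matrix of the quadratic form $\sum_j(\sqrt{\lambda_j}\xi_j+b_j\xi_0)^2-\xi_0^2/\eta$. A Schur complement gives
$$\det(I-xB)=\big(1+x/\eta-x\rho(x)\big)\prod_j(1-x\lambda_j).$$
Let $-\alpha_*$ be the smallest eigenvalue of $B$. It is at most $B_{00}=|b|^2-1/\eta$, so $\alpha_*\ge\alpha$. By interlacing, the other eigenvalues can be labeled so that $\mu_j\ge\lambda_j$. Therefore, near $x=0$,
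$$\mathbb Ee^{xD}=(1+x\alpha)^{-p}\;e^{F(x)}\Big(\frac{1+x\alpha}{1+x\alpha_*}\Big)^p\prod_j\Big(\frac{1-x\lambda_j}{1-x\mu_j}\Big)^p.\tag{9}$$

For $0\le\lambda\le\mu$, with $e^{-y/0}=0$,
$$\Big(\frac{1-x\lambda}{1-x\mu}\Big)^p=\exp\Big[p\int_0^\infty(e^{xy}-1)\,\frac{e^{-y/\mu}-e^{-y/\lambda}}{y}\,dy\Big].$$
This is the moment generating function of an infinitely divisible law. Replacing $x$ by $-x$ covers the factor containing $\alpha_*$. So every factor in (9) is a moment generating function, and the first is that of $-\alpha a'$. This gives the decomposition. Evaluating (8) at $x=\sigma$ gives $\mathbb Ee^{\sigma Z}=e^{F(\sigma)}$. ∎

The distribution function of $a$ is
$$G(z)=\frac{z^pe^{-z}M(z)}{\Gamma(p+1)},\qquad M(z)=\sum_{j\ge0}M_jz^j,\qquad M_j=\frac1{(p+1)\cdots(p+j)}.$$
For $z>0$ put
$$\nu=1-1/M,\qquad J=p\,(e^z/M)^{1/p},\qquad \Delta=p+z-J.$$
Then
$$G(z)=\frac1{\Gamma(p+1)}\Big(\frac{pz}{p+z-\Delta}\Big)^p.\tag{10}$$

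**Lemma 3.** *For $p\in\{\frac32,2,\frac52,\dots\}$ and $z>0$:*

*(a) $z\ge(p+1)\nu$;*

*(b) $\Delta\le\nu-\nu^2/4$;*

*(c) $\Delta\le\frac12$.*

*Proof.* (a) Since $M_{j-1}=(p+j)M_j$, we have $zM\ge(p+1)(M-1)$.

(b) The same recursion gives $zM'/M=z-p\nu$. Hence $zJ'=\nu J$ and $z\nu'=(1-\nu)(z-p\nu)$. The function $f=\nu-\Delta$ therefore satisfies
$$f(0)=0,\qquad zf'=\nu f+(p-1)\nu^2.$$
It follows that $(f/J)'\ge0$, so $f\ge0$.

The inequalities $M_iM_{j-i}\ge M_j$ give $zM'\le M(M-1)$, that is, $z\nu'\le\nu$. Thus $zf'\ge\nu^2/2\ge z\nu\nu'/2$. Integration gives $f\ge\nu^2/4$.

(c) Put $p'=p-\frac12$. By (10), we must show that
$$\frac1{\Gamma(p+1)}\Big(\frac{pz}{z+p'}\Big)^p-G(z)\ge0.$$
This difference vanishes at zero and has a positive limit at infinity. Its derivative vanishes only at zeros of the convex function
$$\psi(z)=z+\log(p^pp')-(p+1)\log(z+p').$$
At such a zero $z_0$, the difference has the sign of $1+z_0/p'-M(z_0)$. It suffices to show that this is never negative.

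The minimum of $\psi$ is
$$\psi(\tfrac32)=\tfrac32-p\log(1+1/p)+\log\frac{p'}{p+1}.$$
Its derivative in $p$ is $1/p'-\log(1+1/p)>0$, and it exceeds $0.09$ at $p=\frac52$. So $\psi$ has no zero when $p\ge\frac52$.

For the two remaining cases we exhibit $z_*>\frac32$ with $\psi(z_*)>0$ and $M(z_*)<1+z_*/p'$. This suffices, because every zero of $\psi$ then lies below $z_*$ and $(M-1)/z$ is increasing.

- For $p=2$, take $z_*=2$. Then $\psi(2)=2+\log6-3\log3.5>0.03$ and $M(2)=(e^2-3)/2<7/3$.
- For $p=\frac32$, take $z_*=2.6$. Then $\psi(2.6)=2.6+1.5\log1.5-2.5\log3.6>0.005$. The terms of $M(2.6)$ with $j\le8$ sum to less than $3.596$. The last of them is below $0.0025$, and all later ratios of consecutive terms are below $1/4$. Hence $M(2.6)<3.597<3.6$. ∎

*Proof of the Proposition.* For each $\sigma$ put $z=(p-d)/\alpha$. Choose $\sigma\in(0,1)$ so that
$$\sigma\,(p-d)\,M(z)=p.\tag{11}$$
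This is possible by continuity. As $\sigma\to0$ the left side tends to zero. As $\sigma\to1$ the matrix $L$ stays finite, so $\rho$ stays away from one, $d\to0$, and the left side has a limit greater than $p$.

The function $G'/G=p/(zM)$ is decreasing, so $\log G$ is concave. By (11), its slope at the chosen $z$ is $\sigma\alpha$. Setting $G=0$ on the negative axis, Lemma 2 and (7) give
$$P(D\ge0)=\mathbb E\,G(Z/\alpha)\le G(z)\,\mathbb Ee^{\sigma Z-\sigma(p-d)}\le G(z).$$

Let $\varepsilon=1-\rho$. Since $1/\eta=\alpha+\rho$, we have $\eta=z/(p+z-d-\varepsilon z)$. By (10), inequality (3) follows once we show
$$d+\varepsilon z\ge\Delta.\tag{12}$$

Suppose that (12) fails. Then $\Delta>0$ and $d=\tau\Delta$ with $0\le\tau<1$. Equation (11) gives $\sigma/(1-\sigma)=p(1-\nu)/(p\nu-d)$. Solving the definition of $d$ in (7) for $\varepsilon$, we obtain
$$\varepsilon=\Big(\frac12-d\Big)\Big/\Big(\frac12+\frac{d(1-\nu)}{\nu-d/p}\Big).$$
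Put
$$\chi=\frac\nu\Delta,\qquad\omega=\frac12-\Delta,\qquad\beta=\frac{3(1-\nu)}{3\chi-2}.$$
Lemma 3 gives $\chi\ge1+\nu/4$, $0\le\omega\le\frac12$ and $z\ge\frac52\chi\Delta$. Since $d/p\le2\Delta/3$, the denominator of $\varepsilon$ is at most $\frac12+\beta\tau$. The assumption $\varepsilon z<(1-\tau)\Delta$ therefore implies
$$\tfrac52\chi\big(\tfrac12-\tau\Delta\big)-(1-\tau)\big(\tfrac12+\beta\tau\big)<0.\tag{13}$$

The left side of (13) equals
$$\big(\tfrac54\chi-\tfrac12\big)(1-\tau)^2+\big(\tfrac54\chi+\tfrac52\chi\omega-\tfrac12-\beta\big)\tau(1-\tau)+\tfrac52\chi\omega\tau^2 .$$
The first and last terms sum to at least $\sqrt{7.5\,\omega}\;\tau(1-\tau)\ge3.8\,\omega\,\tau(1-\tau)$. The whole expression is thus at least $K\tau(1-\tau)$, where
$$K=\frac34+\frac{5\nu}{16}+6.3\,\omega-\frac{3(1-\nu)}{1+3\nu/4}.$$

If $\nu\ge4/7$, then $K\ge\frac34+\frac5{28}-\frac9{10}>0$.

If $\nu\le4/7$, convexity bounds the last fraction by its chord $3-3.675\,\nu$, and Lemma 3(b) gives $\omega\ge\frac12-\nu+\nu^2/4$. Hence
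$$K\ge0.9-2.3125\,\nu+1.575\,\nu^2,$$
which is positive because its discriminant is negative.

Both cases contradict (13). This proves (12) and the Proposition. ∎

Stationarity cannot be replaced by equality of the one-time laws. Let $Y_0$ and $\xi$ be independent standard normal vectors. For $j\ge1$ let $Y_{-j}=O_j\xi$, where $O_j$ cycles through the signed permutation matrices. Then $S\to|\xi|^2I/m$ as $T\to\infty$. Letting $u\to0$ afterwards, $P(U\le u)/u$ tends to $\Gamma(m)/(p^p\Gamma(p))$, which grows like $(4/e)^p$.

Some restriction on the dimension is also necessary. For $m=1$, a sequence that is constant in time gives $U=\sqrt{2/\pi}<1$ when $g(y)=|y|$. We leave the case $m=2$ open.

## 3. Classes of EEG signals

We call any sequence from the reference model a *background signal*, and write $P$ for its law. The false-alarm bound will hold for all of them.

To compare detectors, we fix a background signal such that $\Sigma=\operatorname{Cov}X(0)$ is invertible and the covariances tend to zero at large lags. A signal with a cluster on $A$ at time zero is described by the conditional law
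$$Q_{A,\delta}=P(\,\cdot\mid w_A(0)\le\delta).$$
Conditioning adjusts the surrounding samples consistently with the background. The event is therefore not accompanied by an artificial jump that would reveal it.

As a function of $Y^A$, the width is a norm whose unit ball has volume $k$. To see this, split the ball according to which channel is lowest. Each of the $k$ pieces is a volume-preserving linear image of the unit cube. With $\Sigma_A=\operatorname{Cov}Y^A(0)$, it follows that
$$P(w_A(0)\le\delta)\sim\frac{k\,\delta^{k-1}}{(2\pi)^{(k-1)/2}\sqrt{\det\Sigma_A}}\qquad(\delta\to0).\tag{14}$$

Fix $\Lambda>0$. For a small false-alarm probability $u$, define $\delta_A$ by
$$P(E_A)=\Lambda\pi_Au,\qquad E_A=\{w_A(0)\le\delta_A\},$$
and write $Q_A=Q_{A,\delta_A}$. Smaller $\Lambda$ means tighter clusters. By (14), $\delta_A$ is of order $u^{1/(k-1)}$.

An *alarm of level $u$* is any event $E$ with $P(E)\le u$. It may use the whole record and the true covariances.

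## 4. Results

We begin with false alarms.

**Corollary.** *For every background signal, every $T$ and every $u>0$, we have $P(q(t)\le u)\le u$. Among any $n$ prescribed instants, the expected number with $q(t)\le u$ is at most $nu$, and so is the probability that there is at least one.*

*Proof.* Theorem 1, with $g$ the width and $v=k$, gives $P(U_A\le\pi_Au)\le\pi_Au$. The weights $\pi_A$ of all sets with at least four channels sum to one. Sum over these sets, and then over the instants. ∎

At the sampling rate of 256 Hz used in [5], the choice $u=1/921600$ thus gives at most one false alarm per hour on average.

Theorem 1 also covers several simultaneous clusters $A_1,\dots,A_l$, which is the situation that $s(t)$ was designed to reveal. For disjoint sets with $\sum(|A_i|-1)\ge3$, stack their difference vectors and let $g$ be the largest width, so that $v=\prod|A_i|$. Delayed samples can be stacked in the same way.

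The next result shows that validity for all spectra costs nothing in the limit.

**Theorem 2.** *In the setting of Section 3, let $u\to0$ and $T\to\infty$ at any relative rate. Then:*

*(i) $Q_A(q(0)\le u)\to\min(1,1/\Lambda)$ for every $A$ with $|A|\ge4$;*

*(ii) any alarms $E$ of level $u$ satisfy $\limsup\sum_A\pi_AQ_A(E)\le\min(1,1/\Lambda)$;*

*(iii) $P(q(0)\le u)/u\to1$. In particular, the constant in Theorem 1 cannot be lowered for any $m\ge3$.*

*Proof.* By Gaussian regression,
$$X(t)=X^\circ(t)+R(t)Y^A(0),\tag{15}$$
where $X^\circ$ is independent of $Y^A(0)$ and $R(t)\to0$ as $|t|\to\infty$. The law of $X^\circ$ is the same under $P$ and under every $Q_{A,\delta}$. Since $\Sigma$ is invertible, $x_i^\circ(0)-x_j^\circ(0)$ is a nondegenerate Gaussian variable for every pair $\{i,j\}\not\subset A$.

Under $P$, the decay of the covariances gives $S_A(0)\to\Sigma_A$ in probability. Couple $P$ and $Q_A$ through the same $X^\circ$. The mean square difference of the two records over the window tends to zero, so $S_A(0)\to\Sigma_A$ under $Q_A$ too.

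By (14), under $Q_A$ the variable $(w_A(0)/\delta_A)^{k-1}$ becomes uniform on $[0,1]$. Hence $U_A(0)/(\pi_Au)$ becomes uniform on $[0,\Lambda]$. By (15), the set $A$ is consecutive with probability tending to one. This proves the lower bound in (i).

For (ii), observe that
$$\sum_A\pi_AQ_A(E)=\frac1{\Lambda u}\sum_AP(E\cap E_A)\le\frac1{\Lambda u}\Big[P(E)+\sum_{A\ne A'}P(E_A\cap E_{A'})\Big].\tag{16}$$
Given two distinct sets, label them so that $A'\not\subset A$. Then $A'$ contains a pair that is not contained in $A$, and (15) gives $P(E_{A'}\mid Y^A(0))=O(\delta_{A'})$ uniformly. The last sum in (16) is therefore $o(u)$, which proves (ii).

By the Corollary, (ii) applies to $E=\{q(0)\le u\}$. Together with the lower bounds for all $A$, this completes (i). Finally, (16) with $\Lambda=1$ gives $\liminf P(q(0)\le u)/u\ge1$, which proves the limit in (iii). A smaller constant in Theorem 1 for some $m$ would contradict this limit for $N=m+1$. ∎

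The earlier measures cannot match this, even if they are calibrated with the true covariances.

**Theorem 3.** *In the setting of Section 3, let $u\to0$ and let $E$ be alarms of level $u$.*

*(i) Suppose $E$ is determined by the graph of links at time zero, for example by $r(0)$ and $s(0)$, with any deterministic threshold $\gamma=\gamma(u)>0$. If $|A|\ne|A'|$, then $\min\{Q_A(E),Q_{A'}(E)\}\to0$.*

*(ii) Fix $T_0>N$ and suppose that $(X(0),\dots,X(1-T_0))$ has a density. If $E$ is determined by the matrix $\sum_{j=0}^{T_0-1}X(-j)X(-j)^\top$, then $Q_A(E)\to0$ for every $A$.*

*Proof.* If $\delta\to0$ and $\delta/\delta_A\to\infty$, then (14) gives
$$Q_{A,\delta}(E)\le\frac{u}{P(w_A(0)\le\delta)}\to0.\tag{17}$$

(i) The scales $\delta_A$ and $\delta_{A'}$ are different powers of $u$. Every sequence $u\to0$ therefore has a subsequence on which, after possibly exchanging the two sets, $\gamma/\delta_A$ tends to $0$ or to $\infty$.

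In the first case the graph has no links with probability tending to one, under both $P$ and $Q_A$. An alarm of level $u$ must eventually exclude that graph, so $Q_A(E)\to0$.

In the second case take $\delta=\sqrt{\delta_A\min(\gamma,1)}$, and couple $Q_A$ and $Q_{A,\delta}$ through the same $X^\circ$. For small $u$, all pairs inside $A$ are linked under both laws. Every other difference lies within $O(\delta)$ of the corresponding difference of $X^\circ(0)$, which has a bounded density. The two graphs thus agree with probability $1-O(\delta)$, and (17) gives $Q_A(E)\to0$.

(ii) Given $X(0)=x$, the other $T_0-1\ge N$ samples have a Gaussian density that depends continuously on $x$ in $L^1$. The sum of their outer products has a density on the symmetric matrices with the same continuity. Adding $xx^\top$ is a translation, which is also continuous in $L^1$.

By (15) and dominated convergence, the law of the matrix under $Q_{A,\delta}$ therefore converges in total variation as $\delta\to0$. Taking $\delta=\sqrt{\delta_A}$, we get $Q_A(E)-Q_{A,\delta}(E)\to0$. Now apply (17). ∎

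With the same fixed window $T_0$, the parameter $q$ keeps a positive limiting detection probability, because $\det S_A$ then converges in law to a positive variable. Table 1 summarizes the comparison.

**Table 1.** Limiting probability of detecting a cluster as $u\to0$.

| Detector | Limit |
|---|---|
| $r$ and $s$, with any single threshold | $0$ for at least one of any two cluster sizes |
| Covariance matrix of a fixed window | $0$ |
| $q$, covariances unknown, $T\to\infty$ | $\min(1,1/\Lambda)$ for every cluster |
| Best detector, covariances known | $\min(1,1/\Lambda)$ on average over clusters |

Two usual ways of calibrating the width do not satisfy a bound like the Corollary. Consider the slow rhythm $X(t)=\xi\cos\Omega t+\xi'\sin\Omega t$, with independent standard normal vectors $\xi$ and $\xi'$. Let $\Omega\to0$ with $T\ge13$ fixed and odd. Then
$$w_A(t)=w_A(0)+\Omega tV+O(\Omega^2),$$
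where $V$ is symmetric and almost surely nonzero.

First, ranking the present value among past values fails. The present width is the smallest of the last $T$ with probability tending to $1/2$, instead of $1/T$.

Second, consider Fourier surrogates that keep the means and use common random phases in all channels [11]. To first order, they replace the observed value $(T-1)/2$ of the centered ramp by a symmetric variable of variance $(T^2-1)/12$. When $V<0$, Chebyshev's inequality bounds the limiting surrogate p-value for a small width by $(T+1)/(6(T-1))<0.2$. A test of nominal level $0.2$ thus rejects with probability at least $1/2-o(1)$.

Finally, we return to the event reported in [5]. With 18 channels, $r=0.51$ corresponds to 78 of the 153 pairs. If no seven channels were mutually linked, each channel would be linked to at most five higher ones, giving at most 75 links. So some seven consecutive channels have width below $\gamma$, and
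$$q\le1.35\times10^4\,\frac{\gamma^6}{\sqrt{\det S_A}}.$$
If the channels were uncorrelated with equal variance, and $\gamma$ were 40% of their standard deviation, this bound would be about 21. The published value of $r$ therefore does not by itself certify the event. The actual widths and determinants would allow $q$ to be computed, but we do not have the record.

## 5. Conclusions

The instantaneous procedure of [5] can be replaced by one with a guaranteed error rate. The order parameter $q(t)$ compares the present width of a group of channels with the generalized variance of their recent differences. Its false-alarm bound holds for every centered stationary Gaussian signal and every window length. It requires no surrogates and no estimate of the spectrum.

The bound is sharp, and in the limit of rare events and long windows $q(t)$ attains the best possible detection probability. The parameters $r(t)$ and $s(t)$ cannot do so, because a cluster of $k$ channels becomes significant at a width of order $u^{1/(k-1)}$, and one threshold cannot serve two such scales.

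A small value of $q(t)$ is evidence against the stationary Gaussian model. Nonlinear synchronization is one possible cause. A sudden drop in amplitude, amplifier saturation and ties due to quantization are others. Whether significant clusters precede epileptic crises remains an empirical question, which can be addressed by testing these calibrated alarms against seizure times as in [7,8].
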